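\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,float,hyperref}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pk}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}

\title{Polynomial trapping of sand in the two-dimensional Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far added sand travels in the stationary Abelian sandpile on $\Z^2$. We prove that if $n$ grains are added at the origin, then with high probability all but a small fraction of the added mass stays within a distance polynomial in $n$. In a box of side $L$, when $n\le L^{\varepsilon}$, the number of lost grains and the total number of topplings are typically a small fraction of their means. The previously available estimates give such conclusions only when $n$ is at most a power of $\log L$. The proof constructs a sum of local observables which detects the direction of burning and is almost conserved by the waves of an avalanche. We do not obtain a power-law tail for a single avalanche.
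\end{abstract}

\section{Introduction}
The \emph{Abelian sandpile model} (ASM) was proposed by Bak, Tang and Wiesenfeld \cite{BTW87} as a system that reaches a scale-free state without tuning. Each vertex of a finite set $K\subseteq\Z^d$ holds some grains. A vertex with at least $2d$ grains topples, passing one grain to each neighbour, and grains that leave $K$ disappear. Dhar \cite{Dha90} showed that the stationary law under repeated additions is uniform on the recurrent configurations, and that the mean number of topplings is given by the Green's function. Majumdar and Dhar \cite{MD92} related recurrent configurations to the \emph{uniform spanning tree} (UST), and Athreya and J\'arai \cite{AJ04} used this to construct the model in infinite volume.

Most of what is known about avalanches comes from their decomposition into \emph{waves} \cite{IKP94}, which are counted by two-component spanning forests. For $d\ge3$ the expected number of large waves is small, so counting waves bounds avalanches from above. This gave finiteness of avalanches \cite{JR08}, the mean-field exponents for $d\geq5$ \cite{Hut20}, and upper bounds for $d=4$ \cite{HS23} and $d=3$ \cite{LLS26}. See Remark~\ref{rmk:first} concerning the lower bounds in \cite{LLS26}.

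In two dimensions, where the power laws were first observed, counting waves gives no upper bound. Every added grain produces on average a constant number of waves at each dyadic scale. Bhupatiraju, Hanson and J\'arai \cite{BHJ17} showed that an avalanche reaches distance $R$ with probability at least $R^{-3/4+o(1)}$. Finiteness was proved only recently, by Bou-Rabee \cite{BR26}, with the upper bound $C(\log R)^{-a}$ for some $a>0$. The conjectured upper bound $R^{-c}$ would imply that $n$ added grains stay within distance $n^{C}$. The bound of \cite{BR26} confines them only to a distance of the form $\exp(Cn^{1/a})$.

The purpose of this work is to prove the polynomial statement for all but a small fraction of the added mass. To our knowledge, this is the first polynomial upper bound on the spread of sand in the bulk of the planar model. It falls short of the conjectured tail bound, which we do not prove; see Remark~\ref{rmk:limit}.

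\medskip

We now state the results. Let $B_L=[-L,L]^2\cap\Z^2$ and let $G=G_L$ be the inverse of its toppling matrix. Take a uniform recurrent configuration on $B_L$, with law $\PP_L$, add $n$ grains at the origin, and stabilize. Let $u_n(x)$ be the number of topplings at $x$, let $\mathrm{Av}_n=\sum_xu_n(x)$ be the total number of topplings (TNT), and let $\mathrm{Out}_n$ be the number of grains lost through the boundary. Dhar's formula gives
\[
\E_L[u_n(x)]=nG(0,x),\qquad \E_L[\mathrm{Out}_n]=n,\qquad \E_L[\mathrm{Av}_n]\asymp nL^2 .
\]
For $n\ge2$ and $L\ge n^3$, put
\[
\lambda(L,n):=\log\frac{\log L}{\log n}.
\]
Thus $\lambda=\log(1/\varepsilon)$ when $n=L^{\varepsilon}$. Our first result says that Dhar's formula is carried by a rare event, even after summing over polynomially many avalanches.

\begin{thm}[Toppling numbers]\label{thm:top}
There exists $C>0$ such that for all $n\ge2$ and $L\ge n^3$ there is an event $\cG$ with
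\[
\PP_L(\cG^c)\le\frac{C}{\lambda(L,n)},\qquad
\E_L[u_n(x);\cG]\le\frac{C}{\lambda(L,n)}\,nG(0,x)\quad\text{for all }x\in B_L\setminus B_{\sqrt L}.
\]
\end{thm}

\begin{thm}[Outflow and TNT]\label{thm:out}
There exist $c,C>0$ such that for all $n\ge2$, $L\ge n^3$, $\delta\in(0,1)$ and $X\in\{\mathrm{Out}_n,\mathrm{Av}_n\}$,
\[
\PP_L\bigl(X\ge\delta\,\E_L[X]\bigr)\le\frac{C}{\delta\,\lambda(L,n)},\qquad
\E_L[X^2]\ge c\,\lambda(L,n)\,\E_L[X]^2 .
\]
In particular, for every $\delta>0$ there is $\varepsilon>0$ such that $\PP_L(\mathrm{Out}_n\ge\delta n)\le\delta$ whenever $2\le n\le L^{\varepsilon}$.
\end{thm}

Since $|\mathrm{Out}_n-n|\le3|B_L|$, the last conclusion fails for $n\gg L^2$. The number of grains that a stationary box retains is therefore polynomial in its side, as summarized in Table~\ref{tab}.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|}
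\hline
Number of added grains & Typical fraction lost & Source\\
\hline
$n\ll(\log L)^{a}$ & $0$ & the estimate of \cite{BR26}\\
$n\le L^{\varepsilon}$ & tends to $0$ as $\varepsilon\to0$ & Theorem~\ref{thm:out}\\
$n\gg L^2$ & $1-o(1)$ & heights are bounded\\
\hline
\end{tabular}
\caption{The fate of $n$ grains added at the centre of $B_L$. The expected fraction lost equals one in all three regimes.}\label{tab}
\end{table}

We now turn to infinite volume. Let $H$ be a sample from the sandpile measure $\PP$ on $\Z^2$, and let $H_n$ be the stabilization of $H+n\delta_0$, which exists by \cite{BR26}. We measure mass with the cutoff function
\[
\varphi_R(x):=\frac{G_{R^9}(0,x)-G_R(0,x)}{G_{R^9}(0,0)-G_R(0,0)},
\]
where Green's functions are extended by zero. This function equals $1+O(1/\log R)$ on $B_R$, lies in $[0,1+O(1/\log R)]$ everywhere, and vanishes outside $B_{R^9}$.

\begin{thm}[Trapping in the plane]\label{thm:plane}
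There exists $C>0$ such that for all integers $n\ge2$, $R\ge n^3$ and all $\delta\in(0,1)$,
\[
\PP\Bigl(\Bigl|\sum_{x\in\Z^2}\varphi_R(x)\bigl(H_n(x)-H(x)\bigr)-n\Bigr|\ge\delta n\Bigr)\le\frac{C}{\delta\,\lambda(R,n)}.
\]
\end{thm}

The proofs have two ingredients. A recurrent configuration burns inwards from the boundary, whereas the interior of a large wave burns outwards from the origin. The first ingredient is a sum $V$ of local observables that tells these two situations apart. It counts a pattern of ten heights through which fire passes in one direction only, and its first two moments are explicit determinants.

The second ingredient is that $V$ is almost conserved. A single wave changes many of its terms, but these changes cancel, because the wave map is a bijection on every two-sink graph. A configuration in which $V$ has a typical value therefore keeps that value for polynomially many avalanches. Such values carry only a small part of the mean flux to the boundary.

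Several ideas are taken from earlier work. Representing special height patterns by deleted edges and determinants goes back to Majumdar and Dhar \cite{MD91}. Burning while a set is held unburnt is due to J\'arai and Werning \cite{JW14}; see also \cite{GJ14}. Encoding the state after a wave by two trees, and joining them along an edge, is central in \cite{BR26}. Using a nearly conserved quantity to produce long memory is in the spirit of Mazur's bound \cite{Maz69}. Numerically, the dominance of rare avalanches and long correlations between waves were observed in \cite{DST98,DS00}.

Section~\ref{sec:prelim} contains notation and background. In Section~\ref{sec:stat} we construct $V$ and estimate its moments, and in Section~\ref{sec:wave} we bound its change under one wave. Section~\ref{sec:app} deduces the three theorems and explains what limits the method.

\section{Preliminaries}\label{sec:prelim}
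\subsection{Notation}
\noindent\textbf{Constants.} The letters $c,C$ denote positive absolute constants that may change between occurrences. We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$.

\medskip
\noindent\textbf{Sets.} We write $|x|$ and $\|x\|$ for the Euclidean and supremum norms. We put $B_r=\{x\in\Z^2:\|x\|\le r\}$ and $S_y=y+B_3$. Throughout, $K=B_L$, and the \emph{wired graph} is obtained by identifying $\Z^2\setminus K$ to a vertex $\partial$.

\medskip
\noindent\textbf{Matrices.} The toppling matrix $\Delta$ on $K$ has entries $4$ on the diagonal and $-1$ between neighbours, so that $G=\Delta^{-1}$. We write $\delta_x$ for the indicator vector of $x$ and $\one$ for the all-ones vector.

\subsection{Random walk and the UST}
The following facts can be found in \cite{LL10}. Let $\pk$ be the potential kernel, normalized by $\sum_{z\sim x}(\pk(z)-\pk(x))=\delta_0(x)$. Then $\pk(x)=\frac1{2\pi}\log|x|+\mathrm{const}+O(|x|^{-2})$. Hence, for bounded $e$,
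\begin{equation}\label{eq:pk}
\pk(x+e)-\pk(x)=\langle e,\zeta(x)\rangle+O(|x|^{-2}),\qquad \zeta(x):=\frac{x}{2\pi|x|^2}.
\end{equation}
For $w\in B_{L/2}$, the function $G(\cdot,w)+\pk(\cdot-w)$ is harmonic in $K$ and equals $\frac1{2\pi}\log L+O(1)$. By the gradient estimate for harmonic functions, for $y,z,w\in B_{L/2}$ with $z\in S_y$,
\begin{equation}\label{eq:G}
G(z,w)-G(y,w)=\pk(y-w)-\pk(z-w)+O(1/L).
\end{equation}
Also $G(0,0)\lesssim\log L$ and $G(0,0)-G(0,x)\lesssim\log(2+|x|)$. Finally we use the Beurling estimate. If a lattice path joins $y$ to distance $s$ from $y$, then a walk started within bounded distance of $y$ reaches that distance without meeting the path at a positive time with probability $O(s^{-1/2})$.

Let $\mathbb P$ be the law of the UST of the wired graph, and let $\gamma_x$ be the tree path from $x$ to $\partial$. We sample spanning trees and forests by Wilson's algorithm \cite{Wil96}.

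\begin{lemma}\label{lem:past}
For $z\in B_{L/2}$ and $x\in K\setminus\{z\}$, we have $\mathbb P(z\in\gamma_x)\lesssim|x-z|^{-1/3}$.
\end{lemma}
\begin{proof}
Sample $\gamma_z$ first. Then $z\in\gamma_x$ exactly when the walk from $x$ first meets $\gamma_z$ at $z$. By time reversal, this has conditional probability equal to the expected number of visits to $x$ by a walk from $z$ before it returns to $\gamma_z$. That walk must first travel distance $|x-z|/10$ while avoiding $\gamma_z$, which has probability $O(|x-z|^{-1/2})$. It then makes on average $O(\log(2+|x-z|))$ visits to $x$ before hitting $z$.
\end{proof}

Let $\mathrm{pr}(w)$ be the first vertex of $\gamma_w$ that lies on $\gamma_0$, and put
\[
q(y):=\mathbb P(\mathrm{pr}\text{ is not constant on }S_y).
\]

\begin{lemma}\label{lem:proj}
For $100\le|y|\le L/4$, we have $q(y)\lesssim|y|^{-1/15}$.
\end{lemma}
\begin{proof}
Put $s=|y|^{2/15}$, which we may assume to be large. By Lemma~\ref{lem:past}, $\gamma_0$ meets $y+B_s$ with probability $O(s^2|y|^{-1/3})$. Suppose it does not, fix $w,w'\in S_y$, and continue Wilson's algorithm from $w$ and then from $w'$. The branch from $w$ leaves $y+B_s$. Except with probability $O(s^{-1/2})$, the walk from $w'$ hits this branch inside $y+B_s$, and then $\mathrm{pr}(w')=\mathrm{pr}(w)$. A union bound over $w,w'$ finishes the proof.
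\end{proof}

\subsection{Burning and waves}
Consider a finite set of vertices, some of which are \emph{roots}. Each non-root vertex $v$ has a finite multiset of \emph{inputs} and an integer \emph{threshold} $\theta(v)\ge1$. Initially only the roots are burnt, and $v$ burns once at least $\theta(v)$ of its inputs are burnt. We call $\theta$ \emph{recurrent} if every vertex burns. A \emph{forest} is a choice of one input for each non-root vertex such that following the choices always leads to a root.

We use two classical facts.
\begin{itemize}
\item[(F1)] The number of recurrent threshold functions equals the number of forests \cite[Theorem 2.1]{PS04}.
\item[(F2)] Suppose $\partial$ is the only root. Let $D$ be the Laplacian, so that $(Df)(v)$ is the sum of $f(v)-f(v')$ over the inputs $v'$ of $v$, with $f(\partial)=0$. Then there are $\det D$ forests. If $0$ is made a second root, the number of forests in which $x$ leads to $0$ is $\det D\cdot D^{-1}(x,0)$ \cite{Cha82}.
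\end{itemize}

In an undirected graph, the inputs of a vertex are its neighbours. A stable sandpile $\eta$ is identified with $\theta=4-\eta$, and Dhar's burning test says that the two notions of recurrence agree. Let $\cR$ be the set of recurrent configurations of the wired graph with root $\partial$, and let $\cR^\circ$ be the set of those with roots $0$ and $\partial$.

Now let $\mathsf H$ be any finite undirected multigraph with two roots $0,\partial$. For a vertex set $W$ containing $0$ but not $\partial$, let $\mathsf H^W$ be the graph obtained by deleting all edges between $W$ and $W^c$. Let $d_W(v)$ be the number of deleted edges at $v$. A \emph{cut state} is a pair $(W,\rho)$ such that $\rho$ is recurrent on $\mathsf H^W$.

\begin{lemma}\label{lem:cut}
Each of the maps
\[
(W,\rho)\mapsto\theta^-:=\rho+d_W\one_{W^c},\qquad (W,\rho)\mapsto\theta^+:=\rho+d_W\one_{W}
\]
is a bijection from cut states to recurrent threshold functions on $\mathsf H$. Moreover, $W$ is the set that burns in $\theta^-$ when $0$ is lit and $\partial$ is kept unburnt.
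\end{lemma}
\begin{proof}
For any threshold function $\theta$, the set burnt from $0$ alone equals $W$ if and only if $W$ burns using its own edges and $\theta>d_W$ at the non-root vertices of $W^c$. In that case $\theta$ is recurrent if and only if $\theta-d_W$ is recurrent on the subgraph induced by $W^c$. This proves the claims about $\theta^-$. For $\theta^+$, exchange the two roots.
\end{proof}

Thus the \emph{wave map} $T:\theta^-\mapsto\theta^+$ is a bijection. In terms of heights, it topples each vertex of $W$ once.

On the wired graph we write $W=W(\xi)$ for $\xi\in\cR^\circ$, and we define
\[
\mu:=\frac{\text{counting measure on }\cR^\circ}{|\cR|},
\]
writing $\mu[f]$ for integrals. We use the same letter for the counting measure on forests with roots $0,\partial$, divided by $|\cR|$. In a forest, $W$ denotes the component of $0$. By Lemma~\ref{lem:cut} and (F1), $W$ has the same distribution under the two measures. By (F2), the total mass is $G(0,0)$, and $\mu(x\in W)=G(0,x)$.

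Add a grain at $0$ to $\eta\in\cR$. As long as $0$ is unstable, topple it once and stabilize all other vertices. Each such round is a \emph{wave}. Let $N$ be the number of waves, and let $\xi_j$ be the configuration off the origin just before the $j$th wave. Then $\xi_1\in\cR^\circ$, the $j$th wave topples $W(\xi_j)$, and it leaves the configuration $T\xi_j$ off the origin. The next lemma is well known \cite{IKP94,BHJ17}.

\begin{lemma}\label{lem:waves}
For every function $f$ on $\cR^\circ$, we have $\E_L\bigl[\sum_{j=1}^Nf(\xi_j)\bigr]=\mu[f]$.
\end{lemma}
\begin{proof}
Just before each wave the origin holds exactly four grains. So $\xi_j$ determines the whole configuration $\eta+\delta_0-\Delta\sum_{i<j}\one_{W(\xi_i)}$. Its class modulo $\Delta\Z^K$ determines $\eta$, and invertibility of $\Delta$ then determines $j$. Hence $(\eta,j)\mapsto\xi_j$ is injective. It is onto because $\E_L[N]=G(0,0)=|\cR^\circ|/|\cR|$ by Dhar's formula.
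\end{proof}

\begin{rmk}\label{rmk:first}
Lemma~\ref{lem:waves} holds in every dimension, and the sum over all waves is necessary. The identity in \cite[Section 2.4]{LLS26} (May 2026 version) keeps only the first wave, and it fails as stated. Indeed, if all heights in $B_2$ are maximal, then at least two waves contain a neighbour of $0$. The three-dimensional sandpile lower bounds in that paper therefore need a further argument. Its upper bounds are unaffected, and none of its results is used below.
\end{rmk}

\begin{lemma}\label{lem:inner}
Let $2\le r\le L/2$ and let $x\in K$ satisfy $\|x\|\ge2r$. Then
\[
\mu(x\in W,\ B_r\not\subseteq W)\lesssim r^2\|x\|^{-1/3},\qquad \mu(B_r\not\subseteq W)\lesssim\log r .
\]
\end{lemma}
\begin{proof}
On the first event there are neighbours $z,z'\in B_r$ with $z\in W$ and $z'\notin W$. For fixed $z,z'$, adding the edge $zz'$ maps such forests injectively to spanning trees with $z\in\gamma_x$. Lemma~\ref{lem:past} gives the first bound.

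If $L\le r^9$, the second bound follows from $G(0,0)\lesssim\log L$. Otherwise take $\|x\|=r^9$, and add $\mu(x\notin W)=G(0,0)-G(0,x)\lesssim\log r$ to the first bound.
\end{proof}

\section{Estimates for the orientation statistic}\label{sec:stat}
\subsection{A one-way pattern}
Let $Q$ be the set of ten sites that carry a number or a symbol $h_i$ in the array below, where $h_1$ is at $(0,0)$. The \emph{ports} $p=(-1,0)$ and $p'=(1,2)$ do not belong to $Q$.
\[
\begin{array}{cccc}
\cdot&0&p'&\cdot\\
0&3&h_2&0\\
p&h_1&3&1\\
\cdot&0&1&\cdot
\end{array}
\]
The \emph{pattern $+$} consists of the displayed heights with $(h_1,h_2)=(3,2)$, and the \emph{pattern $-$} has $(h_1,h_2)=(2,3)$. We call the central $2\times2$ square the \emph{core}, and the six other sites of $Q$ \emph{dead}. The reflection $\sigma(z_1,z_2)=(1-z_2,1-z_1)$ preserves $Q$ and exchanges $p$ and $p'$. The graph induced on $\Z^2\setminus Q$ is connected.

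\begin{lemma}\label{lem:diode}
Suppose that the heights on $Q$ form the pattern $+$, and that there is no root in $Q$. Then the set of vertices outside $Q$ that burn is the same as in the graph obtained by deleting $Q$ and giving $p'$ the additional input $p$. If all these vertices burn, so does $Q$. The same holds for the pattern $-$, with $p$ and $p'$ exchanged.
\end{lemma}
\begin{proof}
A site of height $0$ burns only after all four of its neighbours. Each site of height $1$ has a neighbour of height $0$, so it burns only after its other three neighbours. Hence a dead site never helps a site that is not dead, and the dead sites burn once all other sites have.

Apart from dead sites, the core is adjacent only to $p$ and $p'$. In the pattern $+$, the site $(1,1)$ needs two burnt neighbours, so $p'$ alone cannot ignite the core. If $p$ burns, then $(0,0)$ burns, then $(1,0)$ and $(0,1)$, and then $(1,1)$. So the core burns if and only if $p$ does, and only after $p$. It then supplies one burnt neighbour to $p'$. The pattern $-$ is the image of the pattern $+$ under $\sigma$.
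\end{proof}

It is convenient to keep the vertex set unchanged. Fix a spanning tree of $Q$ and attach it to $p$ by the edge from $(0,0)$. Delete every other edge with an endpoint in $Q$, and put
\[
M^0=-\sum_{zz'\text{ deleted}}(\delta_z-\delta_{z'})(\delta_z-\delta_{z'})^{\top},
\]
\[
M^+=M^0+\delta_{p'}(\delta_{p'}-\delta_p)^\top,\qquad M^-=M^0+\delta_{p}(\delta_{p}-\delta_{p'})^\top .
\]
These matrices are supported on $B_3\times B_3$ and annihilate $\one$, and $M^0$ is symmetric. In a forest of the modified graph, the choices on the dangling tree $Q$ are forced. So $\Delta+M^\pm$ counts the forests of the graphs in Lemma~\ref{lem:diode}. We write $M_y^{\pm}$ for the translates by $y$, and define
\[
v_y:=\one\{\text{pattern $+$ on }y+Q\}-\one\{\text{pattern $-$ on }y+Q\}.
\]

Let $R<L$. A function $\varphi:K\to[0,\infty)$ is \emph{$R$-admissible} if $\varphi(0)=1$ and $\Delta\varphi=0$ on $B_R$. Harnack's inequality and the gradient estimate give
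\begin{equation}\label{eq:harnack}
\varphi(w)=1+O(|w|/R),\qquad w\in B_{R/2}.
\end{equation}
For such $\varphi$, define the \emph{flux} of a wave and a linear functional by
\[
\Phi_\varphi(W):=\sum_{x\in W}(\Delta\varphi)(x),\qquad E^\varphi[f]:=\mu[\Phi_\varphi(W)\,f].
\]
This functional need not be positive, but $E^\varphi[1]=(G\Delta\varphi)(0)=1$. We also write $E^0:=\E_L$. For $\varphi$ admissible or $\varphi=0$, set
\[
G^\varphi(z,w):=G(z,w)-G(z,0)\varphi(w).
\]

\begin{lemma}\label{lem:det}
Let $y_1,\dots,y_m\in20\Z^2$ be distinct, with $S_{y_i}\subseteq B_R\setminus\{0\}$, and let $s_i\in\{+,-\}$. Let $A$ be the event that the pattern $s_i$ occurs on $y_i+Q$ for every $i$, and put $M=\sum_iM^{s_i}_{y_i}$. If $\varphi=0$ or $\varphi$ is $R$-admissible, then
\[
E^\varphi[\one_A]=\det(I+MG^\varphi).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:diode}, (F1) and (F2), we have $|A\cap\cR|=\det(\Delta+M)$. Dividing by $|\cR|=\det\Delta$ gives the case $\varphi=0$.

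Let $x\in K\setminus B_R$. Make $0$ the only root, and make $\partial$ a vertex with the single input $x$. A configuration is recurrent for this structure exactly when it lies in $\cR^\circ$ and $x\in W$. Its forests are the two-root forests in which $x$ leads to $0$. The same three facts therefore give
\[
\mu(A,\ x\in W)=\det(I+MG)\,(\Delta+M)^{-1}(x,0).
\]
Multiply by $(\Delta\varphi)(x)$, sum over $x$, and use $\Delta(\Delta+M)^{-1}=(I+MG)^{-1}$. This yields
\[
E^\varphi[\one_A]=\det(I+MG)\bigl(1-\varphi^\top(I+MG)^{-1}MG\delta_0\bigr)=\det\bigl(I+MG-MG\delta_0\varphi^\top\bigr),
\]
by the rank-one determinant formula. The last matrix is $I+MG^\varphi$.
\end{proof}

The next lemma shows that the two patterns respond differently to a gradient. For $t\in\mathbb R^2$, define a matrix on $B_3$ by $A_t(z,w)=-\pk(z-w)+\langle z,t\rangle$, and put $D^\pm(t)=\det(I+M^\pm A_t)$.

\begin{lemma}\label{lem:response}
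There exist $\kappa_0\in\mathbb R$ and $\kappa\in\mathbb R^2\setminus\{0\}$ such that $D^+(t)-D^-(t)=\kappa_0+\langle\kappa,t\rangle$ for all $t$.
\end{lemma}
\begin{proof}
Let $f$ be an affine function, and suppose that $(I+A_0M^0)X=f$ on $B_3$. Extend $X$ to $\Z^2$ by
\[
X(z)=f(z)+\sum_w\pk(z-w)(M^0X)(w).
\]
Then $X$ is harmonic on the graph with the chosen edges deleted. It is therefore constant on the dangling tree, and harmonic on the graph induced on $\Z^2\setminus Q$. Since $\one^\top M^0=0$, we also have $X-f\to0$ at infinity. Taking $f=0$, the maximum principle gives $X=0$. Hence $D_0:=\det(I+A_0M^0)\ne0$.

Let $X_t=(I+A_0M^0)^{-1}\langle\cdot,t\rangle$. Because $\one^\top M^0=0$, we have $A_tM^0=A_0M^0$. Thus $\det(I+M^0A_t)=D_0$, and
\[
g_t:=A_t(I+M^0A_t)^{-1}=(I+A_0M^0)^{-1}A_t=g_0+X_t\one^\top .
\]
The rank-one formula gives
\[
D^+(t)=D_0\bigl(1+g_t(p',p')-g_t(p,p')\bigr),\qquad D^-(t)=D_0\bigl(1+g_t(p,p)-g_t(p',p)\bigr).
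\]
So the difference is affine in $t$, with linear part $\langle\kappa,t\rangle=2D_0(X_t(p')-X_t(p))$.

To see that $\kappa\neq0$, take $f(z)=z_1+z_2-1$, so that $X=X_{(1,1)}-1$. Since $f\circ\sigma=-f$, the function $X+X\circ\sigma$ is harmonic on $\Z^2\setminus Q$ and tends to zero at infinity. It therefore vanishes, and in particular $X=0$ on $\{f=0\}\setminus Q$. By the maximum principle, $X\ge0$ on $\{f>0\}\setminus Q$. The upward vertical ray from $p'$ lies in this set, and $X\to\infty$ along it. So $X(p')>0$ by the strong maximum principle, and $X(p)=-X(p')<0$.
\end{proof}

\subsection{Mean and variance estimates}
Fix $n\ge2$ and $R<L$, and put
\begin{equation}\label{eq:param}
r_1=n^{40},\qquad r_2=R^{1/4},\qquad \Lambda=\log\frac{\log r_2}{\log r_1}.
\end{equation}
We assume that $\Lambda\ge\Lambda_0$ for a large absolute constant $\Lambda_0$. Let $\mathcal Y=\{y\in20\Z^2:r_1\le|y|\le r_2\}$. The \emph{orientation statistic} is
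\[
V:=\sum_{y\in\mathcal Y}\psi(y)v_y,\qquad \psi(y):=\frac{\langle\kappa,y\rangle}{|y|^2\log|y|}.
\]
It does not depend on the height at the origin, so it is defined on both $\cR$ and $\cR^\circ$. Write $m_\varphi=E^\varphi[V]$.

\begin{prop}\label{prop:moments}
There is $c_1>0$ such that, for every $R$-admissible $\varphi$,
\[
m_\varphi-m_0\ge3c_1\Lambda,\qquad E^0[(V-m_0)^2]\lesssim\Lambda,\qquad \bigl|E^\varphi[(V-m_\varphi)^2]\bigr|\lesssim\Lambda .
\]
Moreover, $|V|+|m_\varphi|\lesssim R^{1/4}$.
\end{prop}
\begin{proof}
Let $\chi=1$ if $\varphi$ is admissible and $\chi=0$ if $\varphi=0$. Let $y,y'\in\mathcal Y$, $z\in S_y$ and $w\in S_{y'}$. By \eqref{eq:pk}, \eqref{eq:G} and \eqref{eq:harnack},
\begin{equation}\label{eq:kernel}
G^\varphi(z,w)-G^\varphi(y,w)=\pk(y-w)-\pk(z-w)+\chi\langle z-y,\zeta(y)\rangle+O(R^{-3/4}+\chi|y|^{-2}).
\end{equation}
Note that $R^{-3/4}\le|y|^{-2}$. Since $M_y^\pm\one=0$, the entries of $M^\pm_yG^\varphi$ depend only on the differences in \eqref{eq:kernel}.

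Take $y'=y$. Lemmas~\ref{lem:det} and \ref{lem:response} show that the functional $E^\varphi$ of each pattern is $O(1)$, and that
\[
E^\varphi[v_y]=\kappa_0+\chi\langle\kappa,\zeta(y)\rangle+O(|y|^{-2}).
\]
Therefore
\[
m_\varphi-m_0=\sum_{y\in\mathcal Y}\frac{\langle\kappa,y\rangle^2}{2\pi|y|^4\log|y|}+O(1)\ge c\Lambda-C,
\]
which is the first claim. The last claim follows from $\sum_y|\psi(y)|\lesssim r_2$.

Now take $y'\neq y$. For $\chi=0$, the expression \eqref{eq:kernel} is $O(1/|y-y'|)$. For $\chi=1$ it equals
\[
\langle z-y,\zeta(y)-\zeta(y-y')\rangle+O(|y|^{-2}+|y-y'|^{-2})=O\Bigl(\frac{|y'|}{|y|\,|y-y'|}\Bigr).
\]
Here we used the identity $|\zeta(y)-\zeta(y-y')|=|y'|/(2\pi|y||y-y'|)$. We also used that each of $|y|,|y'|,|y-y'|$ is at most twice the product of the other two.

In both cases the determinant in Lemma~\ref{lem:det} for two patterns has four blocks with bounded entries. The product of an entry of one off-diagonal block with an entry of the other is $O(|y-y'|^{-2})$. Every term in the expansion of the determinant that uses one off-diagonal block also uses the other. Hence, including the case $y=y'$,
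\[
\bigl|E^\varphi[v_yv_{y'}]-E^\varphi[v_y]E^\varphi[v_{y'}]\bigr|\lesssim\frac1{1+|y-y'|^2}.
\]
Splitting at $|y'|=|y|/2$ gives
\[
\sum_{y'\in\mathcal Y:\,|y'|\le|y|}\frac{|\psi(y')|}{1+|y-y'|^2}\lesssim\frac{\log|y|}{|y|\log|y|}+\frac1{|y|^2}\sum_{0<|y'|\le|y|}\frac1{|y'|}\lesssim\frac1{|y|}.
\]
Since $E^\varphi[1]=1$, both second moments are at most $C\sum_{y\in\mathcal Y}|y|^{-2}(\log|y|)^{-1}\lesssim\Lambda$.
\end{proof}

\section{Estimates for a single wave}\label{sec:wave}
For a function $f$ on $\cR^\circ$, write $\nabla f=f\circ T-f$. The goal of this section is the following bound, which is uniform in $L$ and $R$.

\begin{prop}\label{prop:slow}
We have $\mu[|\nabla V|]\lesssim r_1^{-1/40}$.
\end{prop}

\subsection{An exact cancellation}
Fix $U\subseteq K\setminus\{0\}$. Let $\xi\in\cR^\circ$, and let $(W,\rho)$ be the cut state for which $\xi=\theta^-$. Burn $\rho$ in the cut graph from both roots, holding $U$ unburnt. Let $F\supseteq U$ be the set that remains unburnt. The \emph{exterior data} of $\xi$ is the triple
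\[
(F,\ W\setminus F,\ \rho|_{F^c}).
\]

\begin{lemma}\label{lem:cancel}
\begin{itemize}
\item[(i)] If $f$ depends only on the heights in $U$ and $X$ depends only on the exterior data, then $\mu[X\,\nabla f]=0$.
\item[(ii)] Under $\mu$, the pair $(W,F)$ has the same distribution as the following pair for a forest: the component of $0$, and the set of vertices whose path to their root meets $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a value of the exterior data that occurs. Define a multigraph $\widetilde{\mathsf H}$ on $F\cup\{0,\partial\}$ as follows.
\begin{itemize}
\item Keep all edges inside $F$.
\item Delete all edges from $F\setminus U$ to $F^c$.
\item Redirect each edge from $U$ to a vertex $z\in F^c$ so that it ends at $0$ if $z\in W\setminus F$, and at $\partial$ otherwise.
\end{itemize}
Given a cut state $(W,\rho)$ with these exterior data, put $\widetilde W=(W\cap F)\cup\{0\}$ and $\widetilde\rho=\rho$ on $U$. For $v\in F\setminus U$, let $\widetilde\rho(v)$ be $\rho(v)$ minus the number of edges of the cut graph from $v$ to $F^c$.

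That $F^c$ burns without help from $F$ is a property of the exterior data alone. Given this, the held burning stops at $F$ if and only if $\widetilde\rho\ge1$ on $F\setminus U$. After $U$ is released, everything burns if and only if $\widetilde\rho$ is recurrent on $\widetilde{\mathsf H}^{\widetilde W}$. So $(W,\rho)\mapsto(\widetilde W,\widetilde\rho)$ is a bijection from the cut states with the given exterior data onto \emph{all} cut states of $\widetilde{\mathsf H}$.

Every edge at a vertex of $U$ is retained in $\widetilde{\mathsf H}$, and it is cut by $\widetilde W$ exactly when it is cut by $W$. Hence the restrictions of $\theta^-$ and $\theta^+$ to $U$ are the same in the two graphs. By Lemma~\ref{lem:cut} applied to $\widetilde{\mathsf H}$, both $\widetilde\theta^-$ and $\widetilde\theta^+$ run once through the recurrent threshold functions of $\widetilde{\mathsf H}$. So $\nabla f$ sums to zero over the cut states with the given exterior data. This proves (i).

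For (ii), fix $W$ and $F$. By the above and (F1), the number of corresponding $\rho$ is the number of forests of the cut graph on $F^c$, multiplied by the number of forests of $\widetilde{\mathsf H}^{\widetilde W}$. Such a pair of forests is the same as a forest with component $W$ in which vertices of $F^c$ choose inputs in $F^c$ and vertices of $F\setminus U$ choose inputs in $F$. This says precisely that $F$ is the set of vertices whose paths meet $U$.
\end{proof}

Say that $S_y$ is \emph{split} if it meets both $W$ and $W^c$. For a forest, let $\Gamma_y$ be the union of the paths from the vertices of $S_y$ to their roots. For $y,y'\in\mathcal Y$, define the event
\[
\mathcal E(y,y'):=\{S_y\text{ and }S_{y'}\text{ are split, and }\Gamma_{y'}\cap S_y\ne\varnothing\}.
\]
Apply Lemma~\ref{lem:cancel} with $U=y+Q$ and $f=v_y$. The variable $X=\one\{S_{y'}\cap F=\varnothing\}\,\nabla v_{y'}$ is a function of the exterior data. So by part (i), only the event $\{S_{y'}\cap F\neq\varnothing\}$ contributes to $\mu[\nabla v_y\nabla v_{y'}]$. Also $|\nabla v_y|\le2$, and $\nabla v_y=0$ unless $S_y$ is split. Part (ii) now gives
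\begin{equation}\label{eq:pair}
\bigl|\mu[\nabla v_y\,\nabla v_{y'}]\bigr|\le4\,\mu(\mathcal E(y,y')).
\end{equation}
This includes the case $y=y'$.

\subsection{Counting contacts}
\begin{lemma}\label{lem:contact}
For every $y'\in\mathcal Y$, we have $\sum_{y\in\mathcal Y}\mu(\mathcal E(y,y'))\lesssim q(y')$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma_{y'}$. A \emph{contact} is an ordered pair $(z,z')$ of neighbours such that $z\in\Gamma$ and $z,z'$ lie in different components of the forest. Let $N_y$ be the number of contacts with $z,z'\in S_y$.

We first show that, for a uniform forest,
\begin{equation}\label{eq:contact}
P(S_y\text{ is split}\mid\Gamma)\lesssim E[N_y\mid\Gamma]\qquad\text{on }\{\Gamma\cap S_y\ne\varnothing\}.
\end{equation}
By Wilson's algorithm, $h(v)=P(v\in W\mid\Gamma)$ is harmonic off $\Gamma\cup\{0,\partial\}$, and it takes the values $0$ and $1$ on $\Gamma$. The right side of \eqref{eq:contact} is the sum of $|h(z)-h(z')|$ over neighbours $z,z'\in S_y$ with $z\in\Gamma$. Fix $z_0\in\Gamma\cap S_y$. Replacing $h$ by $1-h$ if necessary, assume that $h(z_0)=0$.

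For $v\in S_y$, take a path of length at most $12$ in $S_y$ from $z_0$ to $v$. Let $v'$ be its first vertex in $\Gamma\cap\{h=1\}$, or let $v'=v$ if there is none. Then $h(v)\le h(v')$. Suppose that $h(v')>0$. Let $z$ be the last vertex of $\Gamma$ before $v'$ on the path, and let $z'$ be its successor. Then $h(z)=0$. Since $h$ is non-negative, and harmonic at the vertices strictly between $z$ and $v'$, we have $h(z')\ge4^{-12}h(v')$. Thus $h(v)\le4^{12}E[N_y\mid\Gamma]$ in all cases. Summing over $v\in S_y$ proves \eqref{eq:contact}.

Whether $S_{y'}$ is split is determined by $\Gamma$, and the boxes $S_y$ are disjoint. So \eqref{eq:contact} gives
\[
\sum_y\mu(\mathcal E(y,y'))\lesssim\mu\Bigl[\one\{S_{y'}\text{ is split}\}\sum_yN_y\Bigr].
\]
Take a forest in which $S_{y'}$ is split, a vertex $w\in S_{y'}$, and a contact $(z,z')$ with $z$ on the path from $w$ to its root. Adding the edge $zz'$ produces a spanning tree of the wired graph. In this tree, $zz'$ is an edge of $\gamma_0$ and $z=\mathrm{pr}(w)$. So the tree and $w$ determine the contact, and hence the forest, up to two possibilities. Removing $zz'$ separates two vertices of $S_{y'}$, so $\mathrm{pr}$ is not constant on $S_{y'}$. There are $|\cR|$ spanning trees, so the last displayed integral is at most $2|B_3|\,q(y')$.
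\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Let $V_k$ be the part of the sum $V$ over those $y$ with $2^k\le|y|<2^{k+1}$. There are $O(4^k)$ such $y$, and each has $|\psi(y)|\lesssim2^{-k}$. By \eqref{eq:pair} and Lemmas~\ref{lem:contact} and \ref{lem:proj},
\[
\mu[(\nabla V_k)^2]\lesssim4^{-k}\sum_{y'\in\mathcal Y:\,2^k\le|y'|<2^{k+1}}q(y')\lesssim2^{-k/15}.
\]
If $B_{2^{k+2}}\subseteq W$, then $\nabla V_k=0$. So $\mu(\nabla V_k\ne0)\lesssim k$ by Lemma~\ref{lem:inner}. The Cauchy--Schwarz inequality gives $\mu[|\nabla V_k|]\lesssim k^{1/2}2^{-k/30}$. Summing over $k$ with $2^{k+1}>r_1$ completes the proof.
\end{proof}

\section{Application to the Abelian sandpile model}\label{sec:app}
Add the $n$ grains one at a time, starting from $\eta\sim\PP_L$. Let $\Xi$ be the list of the configurations in $\cR^\circ$ that precede the waves of these $n$ avalanches. Each avalanche starts from a configuration with law $\PP_L$. So Lemma~\ref{lem:waves} gives
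\begin{equation}\label{eq:nwaves}
\E_L\Bigl[\sum_{\xi\in\Xi}f(\xi)\Bigr]=n\,\mu[f].
\end{equation}
We write $\Phi_\varphi^\pm$ for the positive and negative parts of $\Phi_\varphi$.

\begin{prop}\label{prop:main}
In the setting of \eqref{eq:param}, with $\Lambda\ge\Lambda_0$, there is an event $\cG$ with $\PP_L(\cG^c)\lesssim1/\Lambda$ and the following property. For every $R$-admissible $\varphi$ with $\mu[\Phi_\varphi^-]\lesssim1/R$,
\[
\E_L\Bigl[\sum_{\xi\in\Xi}|\Phi_\varphi(W(\xi))|;\ \cG\Bigr]\lesssim\frac n\Lambda .
\]
\end{prop}
\begin{proof}
Define
\[
\cG:=\{V(\eta)\le m_0+c_1\Lambda\}\cap\Bigl\{\sum_{\xi\in\Xi}|\nabla V(\xi)|\le c_1\Lambda\Bigr\}.
\]
By Proposition~\ref{prop:moments} and Chebyshev's inequality, the first event fails with probability $O(1/\Lambda)$. By \eqref{eq:nwaves} and Proposition~\ref{prop:slow}, the sum in the second event has mean $O(nr_1^{-1/40})=O(1)$. So that event also fails with probability $O(1/\Lambda)$.

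The value of $V$ changes only during waves. Hence on $\cG$, every $\xi\in\Xi$ satisfies
\[
V(\xi)\le m_0+2c_1\Lambda\le m_\varphi-c_1\Lambda .
\]
By \eqref{eq:nwaves},
\[
\E_L\Bigl[\sum_{\xi\in\Xi}\Phi_\varphi^+(W(\xi));\ \cG\Bigr]\le\frac{n\,\mu[\Phi_\varphi^+\,(V-m_\varphi)^2]}{(c_1\Lambda)^2}.
\]
Using Proposition~\ref{prop:moments} again,
\[
\mu[\Phi_\varphi^+\,(V-m_\varphi)^2]=E^\varphi[(V-m_\varphi)^2]+\mu[\Phi_\varphi^-\,(V-m_\varphi)^2]\lesssim\Lambda+R^{-1}R^{1/2}.
\]
Finally, the negative parts contribute at most $n\mu[\Phi_\varphi^-]\lesssim n/R$.
\end{proof}

In the three proofs below we may assume that $\lambda$ exceeds a large constant. Otherwise the claims hold after adjusting $c$ and $C$, by taking $\cG=\varnothing$ and using Jensen's inequality. Under this assumption $\Lambda\ge\max\{\Lambda_0,\lambda/2\}$.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Take $R=\lfloor\sqrt L\rfloor$. For $x\in K\setminus B_R$, the function $\varphi=G(x,\cdot)/G(x,0)$ is $R$-admissible, and $\Phi_\varphi(W)=\one\{x\in W\}/G(0,x)\ge0$. Since $u_n(x)$ is the number of waves containing $x$, Proposition~\ref{prop:main} gives the claim.
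\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
The outflow is a non-negative linear combination of the $u_n(x)$ with $\|x\|=L$. The vertices of $B_{\sqrt L}$ contribute $O(nL\log L)$ to $\E_L[\mathrm{Av}_n]\asymp nL^2$. So for both choices of $X$, Theorem~\ref{thm:top} gives $\E_L[X;\cG]\lesssim\E_L[X]/\lambda$. The first bound follows from Markov's inequality on $\cG$.

For large $\lambda$ we also get $\E_L[X;\cG^c]\ge\E_L[X]/2$. By the Cauchy--Schwarz inequality, $\E_L[X^2]\ge\E_L[X]^2/(4\PP_L(\cG^c))$. This is the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Work first in $K=B_L$ with $L>2R^9$. Let $\omega_r$ be the exit distribution from $B_r$ of a walk started at $0$. Then $\Delta G_r(0,\cdot)=\delta_0-\omega_r$. Thus $\varphi=\varphi_R$ is $R$-admissible, and
\[
\Phi_\varphi(W)=\frac{\omega_R(W)-\omega_{R^9}(W)}{G_{R^9}(0,0)-G_R(0,0)},
\]
where the denominator is of order $\log R$. If $B_{R+1}\subseteq W$, then $\Phi_\varphi(W)\geq0$. Hence, by Lemma~\ref{lem:inner},
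\[
\mu[\Phi_\varphi^-]\lesssim\sum_x\omega_{R^9}(x)\,\mu(x\in W,\ B_{R+1}\not\subseteq W)\lesssim R^2R^{-3}=1/R .
\]
The final configuration is $\eta_n=\eta+n\delta_0-\Delta u_n$, so
\[
\sum_x\varphi(x)\bigl(\eta_n(x)-\eta(x)\bigr)=n-\sum_{\xi\in\Xi}\Phi_\varphi(W(\xi)).
\]
Proposition~\ref{prop:main} and Markov's inequality give the desired bound under $\PP_L$, uniformly in $L$.

It remains to let $L\to\infty$. Let $\mathcal A_{n,r}$ be the event that $n$ grains added at $0$ cause no toppling outside $B_r$. This event depends only on the heights in $B_{r+1}$, and on it so does the change $\eta_n-\eta$. By stationarity, $\PP_L(\mathcal A_{n,r}^c)\le n\PP_L(\mathcal A_{1,r}^c)$. By \cite{AJ04}, $\PP_L$ converges weakly to $\PP$. By \cite[Theorem 1.1]{BR26}, $\PP(\mathcal A_{1,r}^c)\to0$ as $r\to\infty$. Letting first $L\to\infty$ and then $r\to\infty$ transfers the bound to $\PP$.
\end{proof}

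\begin{rmk}\label{rmk:limit}
Our theorems control the amount of sand that travels far, and they do not show that none does. For a bounded number of grains they are weaker than the bound of \cite{BR26}. In particular, they do not show that the tail exponent of a single planar avalanche is positive.

The loss occurs in Proposition~\ref{prop:moments}. The covariance bound $|y-y'|^{-2}$ is not summable in the plane, so the scale $r$ contributes only order $1/\log r$ to the squared signal-to-noise ratio of $V$. Summing over dyadic scales produces $\Lambda$. A power-law tail by this method would require an almost conserved statistic to which every scale contributes a constant, together with exponential concentration. We have not found one.
\end{rmk}

\end{document}
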